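\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathfrak T}
\newcommand{\F}{\mathcal F}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Star products and the filtration of quantum affine vertex algebras}
\author{Claude}
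\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of F.~Kong: each quantum affine vertex algebra has a dense filtered subalgebra whose associated graded algebra is a dense $\Z$-graded subalgebra of the quantum affine vertex algebra attached to the double Yangian. We obtain the grading by rescaling $z$ and $\hbar$. We filter by the degree of monomials, and we identify the associated graded algebra by tensoring with a Moyal star product algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Yangian is the associated graded algebra of the quantum loop algebra for a suitable filtration. This was stated by Drinfeld \cite{Dr} and proved in \cite{GM,GTL}. It is natural to look for the same phenomenon among quantum vertex algebras.

Quantum vertex operator algebras go back to Etingof and Kazhdan \cite{EK}, whose theory was extended by Li \cite{Li-h}. For a symmetrizable Kac--Moody algebra $\g$, algebras of this kind were attached to the untwisted quantum affinization in \cite{K1} and to the double Yangian in \cite{KL}. Recently, Kong \cite{K2} placed these algebras and their twisted analogues in families $V_{\hbar,\tau}^\ell(\g)$ and $L_{\hbar,\tau}^\ell(\g)$. The parameter $\tau$ runs over an abelian group $\T$, whose identity $\ve$ corresponds to the double Yangian. For $X=V$ or $L$, the main theorem of \cite{K2} says that $X_{\hbar,\ve}^\ell(\g)$ has a dense $\Z$-graded subalgebra $X_\ve^\ell(\g)$, and that every $X_{\hbar,\tau}^\ell(\g)$ has a dense filtered subalgebra with associated graded algebra $X_\ve^\ell(\g)$.

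The proof in \cite{K2}, the only one known to us, applies the deformation theory of \cite{Li-smash,JKLT} twice. A deformation of a classical vertex algebra by a vertex bialgebra gives the grading. A second deformation, by a quotient bialgebra, gives the filtration. Each requires a module structure and a comodule structure, which must be compatible with each other and with degrees.

In this paper, we replace both deformations by direct applications of the universal property. The relations for $\ve$ are homogeneous in $z$ and $\hbar$, so rescaling gives the grading (Theorem \ref{thm:grading}). For the filtration, we observe that an element $\sigma\in\T$ amounts to one matrix of power series. This matrix defines a star product on an algebra $B$ of differential polynomials, and there is a homomorphism
\[
 X_{\hbar,\tau*\sigma}^\ell(\g)\longrightarrow X_{\hbar,\tau}^\ell(\g)\hot(B,\star)
\]
into the ordinary tensor product. Setting the variables of $B$ to zero gives a linear map, which is inverted by changing $\sigma$ to $\sigma^{-1}$. The star product differs from the commutative product by terms of lower degree, so this map preserves products up to such terms. The theorem follows (Theorem \ref{thm:main}).

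From \cite{K2} we take only the objects that the theorem is about: the algebras given by generators and relations, together with their quantum Yang--Baxter operators. None of its results on deformations, gradings or filtrations enters the proof. Its results on module categories are a separate matter and are not treated here.

Several ingredients are borrowed. The star product is Moyal's \cite{Mo}, and it is an instance of the bicharacter twisting of Borcherds \cite{Bo}. Changing structure functions by dressing currents with bosonic exponentials is a familiar device; see \cite{JKOS}. Our homomorphism is modeled on the comodule map into a smash product in \cite{JKLT,K2}. The difference is that the whole twist is carried by the second factor, so that no action on the first factor has to be constructed. Handling the Serre and integrability relations through the poles of currents follows \cite{DM,K1}.

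The paper is arranged as follows. Section \ref{sec:def} contains the definitions. In Section \ref{sec:star}, we introduce the star product and compare the algebras for different $\tau$. Section \ref{sec:grading} treats the grading, and Section \ref{sec:filtration} proves the main theorem.

We write $\N=\{0,1,2,\dots\}$ and $\Z_+=\N\setminus\{0\}$, and $\m$ for the maximal ideal of $\C[[z,\hbar]]$. Tensor products are taken over $\C[[\hbar]]$, and closures in the $\hbar$-adic topology.

\section{Quantum affine vertex algebra}\label{sec:def}

In this section, we set up the definitions and prove two elementary lemmas. Calculations with formal series are made modulo $\hbar^N$ for every $N$. A series is \emph{regular} if it has no negative powers. For $p\in\C\hbar$, we expand $(z-p)^{-1}$ in powers of $p$.

An \emph{$\hbar$-adic nonlocal vertex algebra} is a topologically free $\C[[\hbar]]$-module $V$ with a vacuum $\vac$ and a $\C[[\hbar]]$-linear map $u\mapsto Y(u,z)=u(z)=\sum_n u_nz^{-n-1}$ that make every $V/\hbar^NV$ a nonlocal vertex algebra. Put $\partial u=u_{-2}\vac$. We use three standard facts \cite{BK,Li-g1,Li-h}.
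\begin{itemize}
\item In a nonlocal vertex algebra, the subalgebra generated by a subset is spanned by the vectors $a^1_{n_1}\cdots a^m_{n_m}\vac$ with each $a^p$ in that subset.
\item The complete tensor product of two $\hbar$-adic nonlocal vertex algebras is another one, with $Y(u\ot f,z)=Y(u,z)\ot Y(f,z)$.
\item A topologically free unital associative $\C[[\hbar]]$-algebra with a derivation $\partial$ is an $\hbar$-adic nonlocal vertex algebra, in which $Y(f,z)$ is left multiplication by $f(z)=e^{z\partial}f$.
\end{itemize}
An \emph{$\hbar$-adic quantum vertex algebra} carries in addition a quantum Yang--Baxter operator $S(z)=\sum_nS_nz^{-n-1}$ on $V\hot V$. The only properties of $S(z)$ that we need are that it fixes $\vac\ot v$ and $v\ot\vac$, and the hexagon identities
\begin{equation}\label{eq:hex}
\begin{aligned}
 S(z)(Y(w)\ot1)&=(Y(w)\ot1)S^{23}(z)S^{13}(z+w),\\
 S(z)(1\ot Y(w))&=(1\ot Y(w))S^{12}(z-w)S^{13}(z).
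\end{aligned}
\end{equation}
The first is an axiom, and the second follows from it by unitarity.

\begin{de}\label{de:graded}
Let $V$ be an $\hbar$-adic quantum vertex algebra. Given $\C$-subspaces $V^d$ ($d\in\Z$), let $(V\hot V)^d$ be the closure of $\sum_kV^k\ot V^{d-k}$. Suppose that $\sum_dV^d$ is dense, that $\vac\in V^0$, and that
\[
 (V^a)_nV^b\subset V^{a+b-n-1},\qquad S_n(V^a\ot V^b)\subset(V\hot V)^{a+b-n-1}\qquad(a,b,n\in\Z).
\]
We call $\sum_dV^d$ a \emph{dense $\Z$-graded quantum vertex subalgebra} if the sum is direct. We call it a \emph{dense filtered quantum vertex subalgebra} if $V^d\subset V^{d+1}$ and $\bigcap_dV^d=0$. In that case, $\gr=\bigoplus_dV^d/V^{d-1}$ carries the operations induced by the $n$-th products and the $S_n$.
\end{de}

These are the notions of \cite[Definitions 6.1 and 7.1]{K2}, with convergence made explicit. The subalgebras inherit the axioms in $\hbar$-adic form. This reading is forced, since by \eqref{R5} below $(x_i^+)_nx_i^-$ tends to $0$ but need not vanish for large $n$.

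Let $(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\g$. Let $r_i$ be the relatively prime positive integers for which $b_{ij}=r_ia_{ij}$ is symmetric, and let $r$ be their least common multiple. Fix $\ell\in\C$, and put
\[
 q=e^\hbar,\quad c=r\ell\hbar,\quad [n]_v=\frac{v^n-v^{-n}}{v-v^{-1}},\quad
 F(\partial)=\frac{q^\partial-q^{-\partial}}{\partial},\quad D=[r\ell]_{q^\partial}\,\partial .
\]
Here $\partial$ may be any derivation; on functions of $z$ it is $\partial_z$. The series $D$ is odd in $\partial$, and
\begin{equation}\label{eq:FD}
 F(\partial)D=e^{c\partial}-e^{-c\partial}.
\end{equation}

An element $\tau$ of $\T$ consists of series $\tau_{ij}^{0,0},\tau_{ij}^{0,\bullet},\tau_{ij}^{\bullet,0}\in\C[[z,\hbar]]$ and $\tau_{ij}=\tau_{ij}^{\bullet,\bullet}\in1+\m$ such that
\begin{align*}
 &F(\partial_z)\tau_{ij}^{0,0}(z)=\tau_{ij}^{0,\bullet}(z-c)-\tau_{ij}^{0,\bullet}(z+c)=\tau_{ij}^{\bullet,0}(z-c)-\tau_{ij}^{\bullet,0}(z+c),\\
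 &\tau_{ij}(z-c)/\tau_{ij}(z+c)=\exp\big(F(\partial_z)\tau_{ij}^{\bullet,0}(z)\big)=\exp\big(F(\partial_z)\tau_{ij}^{0,\bullet}(z)\big).
\end{align*}
The group law $*$ adds the first three series and multiplies the last. Since $F(\partial_z)/2\hbar\equiv1$ modulo $\hbar$, the operator $F(\partial_z)$ is injective. By \eqref{eq:FD}, the conditions on $\tau$ are therefore equivalent to
\begin{equation}\label{eq:log}
 \tau_{ij}^{0,\bullet}=\tau_{ij}^{\bullet,0}=-D\log\tau_{ij},\qquad \tau_{ij}^{0,0}=D^2\log\tau_{ij}.
\end{equation}

Put $G_{ij}=[b_{ij}]_{q^{\partial_{z_2}}}\big(e^{-c\partial_{z_2}}\iota_{z_1,z_2}-e^{c\partial_{z_2}}\iota_{z_2,z_1}\big)$. For a vector $h$ in an $\hbar$-adic nonlocal vertex algebra, put
\[
 E_{\tau,i}(h)=\frac{\tau_{ii}(-2c)^{1/2}}{\tau_{ii}(2c)^{1/2}}\exp\big((-e^{-c\partial}F(\partial)h)_{-1}\big)\vac .
\]

\begin{de}[{\cite[Section 5]{K2}}]\label{de:X}
For $\tau\in\T$, $V_{\hbar,\tau}^\ell(\g)$ is the universal $\hbar$-adic nonlocal vertex algebra with generators $h_i,x_i^\pm$ ($i\in I$) and relations
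\begin{align}
 &[h_i(z_1),h_j(z_2)]=[r\ell]_{q^{\partial_{z_2}}}G_{ij}(z_1-z_2)^{-2}+\tau_{ij}^{0,0}(z_1-z_2)-\tau_{ji}^{0,0}(z_2-z_1),\tag{R1}\label{R1}\\
 &[h_i(z_1),x_j^\pm(z_2)]=\pm x_j^\pm(z_2)\big(G_{ij}(z_1-z_2)^{-1}+\tau_{ij}^{0,\bullet}(z_1-z_2)+\tau_{ji}^{\bullet,0}(z_2-z_1)\big),\tag{R2}\label{R2}\\
 &(z_1-z_2)^{\delta_{ij}}(z_1-z_2+2c)^{\delta_{ij}}\Big(x_i^+(z_1)x_j^-(z_2)\tag{R3}\label{R3}\\
 &\qquad\qquad-\iota_{z_2,z_1}\frac{(z_2-z_1+b_{ij}\hbar)\,\tau_{ij}(z_1-z_2)}{(z_2-z_1-b_{ij}\hbar)\,\tau_{ji}(z_2-z_1)}\,x_j^-(z_2)x_i^+(z_1)\Big)=0,\notag\\
 &(z_1-z_2-b_{ij}\hbar)\,\tau_{ij}(z_1-z_2)\,x_i^\pm(z_1)x_j^\pm(z_2)\tag{R4}\label{R4}\\
 &\qquad\qquad=(z_1-z_2+b_{ij}\hbar)\,\tau_{ji}(z_2-z_1)\,x_j^\pm(z_2)x_i^\pm(z_1),\notag\\
 &2r_i\hbar\,\Sing_z x_i^+(z)x_i^-=\vac\,z^{-1}-E_{\tau,i}(h_i)\,(z+2c)^{-1},\tag{R5}\label{R5}\\
 &\big((x_i^\pm)_0\big)^{1-a_{ij}}x_j^\pm=0\qquad(i\ne j).\tag{R6}\label{R6}
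\end{align}
For $\ell\in\Z_+$, the algebra $L_{\hbar,\tau}^\ell(\g)$ has the further relations
\begin{equation}\tag{R7}\label{R7}
 \big((x_i^\pm)_{-1}\big)^{r\ell/r_i+1}\vac=0 .
\end{equation}
Universal means that any solution of the relations in an $\hbar$-adic nonlocal vertex algebra is the image of the generators under a unique homomorphism. Both algebras are $\hbar$-adic quantum vertex algebras, with operator $S_\tau(z)$ given on generators by
\begin{equation}\label{eq:S}
\begin{aligned}
 h_i\ot h_j&\mapsto h_i\ot h_j-(\vac\ot\vac)D^2\mu_{ij},&
 h_i\ot x_j^\pm&\mapsto h_i\ot x_j^\pm\pm(\vac\ot x_j^\pm)D\mu_{ij},\\
 x_i^\epsilon\ot x_j^{\epsilon'}&\mapsto(x_i^\epsilon\ot x_j^{\epsilon'})e^{\epsilon\epsilon'\mu_{ij}},&
 x_i^\pm\ot h_j&\mapsto x_i^\pm\ot h_j\mp(x_i^\pm\ot\vac)D\mu_{ij},
\end{aligned}
\end{equation}
where $\epsilon,\epsilon'\in\{\pm\}$ and
$\mu_{ij}(z)=\log\frac{z-b_{ij}\hbar}{z+b_{ij}\hbar}+\log\tau_{ij}(z)-\log\tau_{ji}(-z)$.
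\end{de}

\begin{rem}
Formula \eqref{eq:S} is that of \cite[Remark 5.7]{K2}, shortened by means of \eqref{eq:log}. In \cite[Definition 5.3]{K2}, relation \eqref{R5} is given by its coefficients of $z^{-1}$ and $z^{-2}$. These determine the others, because \eqref{R3} makes $z(z+2c)x_i^+(z)x_i^-$ regular. The second coefficient is misprinted there with the opposite sign; \eqref{R5} is the form used in Remark 5.6 and in the proof of Proposition 5.12 of that paper.
\end{rem}

From now on, $X=V$ or $L$ is fixed, and $X_\tau=X_{\hbar,\tau}^\ell(\g)$. A \emph{monomial of degree $-k-n_1-\dots-n_m$} is a vector
\[
 \hbar^k\,a^1_{n_1}\cdots a^m_{n_m}\vac\qquad(k,m\in\N,\ n_p\in\Z,\ a^p\text{ a generator}).
\]
Let $\F^dX_\tau$ be the closure of the $\C$-span of the monomials of degree at most $d$. On a complete tensor product, $\F^d$ denotes the closure of $\sum_k\F^k\ot\F^{d-k}$.

\begin{lem}\label{lem:span}
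The monomials span a dense subspace of $X_\tau$.
\end{lem}

\begin{proof}
Let $W\subset X_\tau$ be the preimage of the subalgebra of $X_\tau/\hbar X_\tau$ generated by the $h_i$ and $x_i^\pm$. Since $\hbar^{N+1}X_\tau\subset\hbar^NW\subset\hbar^NX_\tau$, the module $W$ is itself an $\hbar$-adic nonlocal vertex algebra, and the relations hold in it. The resulting homomorphism $X_\tau\to W\subset X_\tau$ is the identity by uniqueness. Hence $W=X_\tau$, so the monomials span $X_\tau$ modulo $\hbar$, and therefore modulo every $\hbar^N$.
\end{proof}

Let $U$ be the free $\C[[\hbar]]$-module on the symbols $\vac$, of degree $0$, and $h_i,x_i^\pm$, of degree $1$. Let $s_\tau(z)$ be the operator on $U\ot U$ given by \eqref{eq:S} and fixing $\vac\ot a$ and $a\ot\vac$. On $U^{\ot m}$, define
\[
 Y_m^\tau(\mathbf z)(a^1\ot\dots\ot a^m)=a^1(z_1)\cdots a^m(z_m)\vac\in X_\tau[[z_1^{\pm1},\dots,z_m^{\pm1}]].
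\]
We give $\hbar$ and all formal variables degree $-1$. Thus a series has degree $\le d$ if its coefficient of $z_1^{k_1}\cdots z_m^{k_m}$ lies in $\F^{d+k_1+\dots+k_m}$, and $Y_m^\tau(\mathbf z)$ does not raise degrees.

\begin{lem}\label{lem:S}
For $m,k\in\N$, we have
\begin{equation}\label{eq:Sword}
 S_\tau(z)\big(Y_m^\tau(\mathbf z)\ot Y_k^\tau(\mathbf w)\big)=\big(Y_m^\tau(\mathbf z)\ot Y_k^\tau(\mathbf w)\big)\prod_{p=1}^m\prod_{p'=1}^k s_\tau^{p,m+p'}(z+z_p-w_{p'}),
\end{equation}
where the order of the factors does not depend on $\tau$. Moreover, $s_\ve(z)$ is homogeneous of degree $0$, and $s_\tau(z)-s_\ve(z)$ has degree $\le-1$.
\end{lem}

\begin{proof}
Apply the first identity in \eqref{eq:hex} $m$ times and the second $k$ times to each resulting factor, using that $S_\tau(z)$ fixes $\vac\ot v$ and $v\ot\vac$. This gives \eqref{eq:Sword}. The factors are expanded in nonnegative powers of $\mathbf z$ and $\mathbf w$, so each coefficient is a finite sum modulo $\hbar^N$. The last statement is read off from \eqref{eq:S}: the operator $D$ is homogeneous of degree $1$, the first term of $\mu_{ij}$ is homogeneous of degree $0$, and the other two terms lie in $\m$.
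\end{proof}

\section{Tensoring with a star product}\label{sec:star}

In this section, we show that the filtered module $X_\tau$ does not depend on $\tau$. Let
\[
 B=\C\big[\,y_i^{(n)},\,e^{\pm y_i}\mid i\in I,\ n\in\N\,\big][[\hbar]],\qquad y_i=y_i^{(0)}.
\]
Put $\partial_{i,n}=\partial/\partial y_i^{(n)}$, with $\partial_{i,0}e^{\pm y_i}=\pm e^{\pm y_i}$, and put $\partial=\sum y_i^{(n+1)}\partial_{i,n}$. Let $\pi:B\to\C[[\hbar]]$ be the algebra homomorphism with $y_i^{(n)}\mapsto0$ and $e^{\pm y_i}\mapsto1$. Then $\pi\partial=0$. Set $\deg y_i^{(n)}=n$, $\deg e^{\pm y_i}=0$ and $\deg\hbar=-1$, and let $\F^dB$ be the closed span of the monomials of degree at most $d$.

Fix $\sigma\in\T$ and write $\lambda_{ij}=\log\sigma_{ij}\in\m$. Define
\[
 \Pi=-\sum_{i,j\in I}\sum_{m,n\in\N}(-1)^n\lambda_{ij}^{(m+n)}(0)\,\partial_{i,m}\ot\partial_{j,n},\qquad
 f\star g=\mathrm{mult}\big(e^{\Pi}(f\ot g)\big).
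\]
Since $\lambda_{ij}(0)\in\hbar\C[[\hbar]]$, the operator $\Pi$ strictly lowers degrees. Degrees are bounded below modulo $\hbar^N$, so $e^\Pi$ is defined, and
\begin{equation}\label{eq:lower}
 f\star g-fg\in\F^{a+b-1}B\qquad(f\in\F^aB,\ g\in\F^bB).
\end{equation}
By the Leibniz rule, both $(f\star g)\star k$ and $f\star(g\star k)$ are obtained by multiplying out $e^{\Pi^{12}+\Pi^{13}+\Pi^{23}}(f\ot g\ot k)$. Since $[\partial_{i,n},\partial]=\partial_{i,n-1}$, with $\partial_{i,-1}=0$, the operator $\Pi$ commutes with $\partial\ot1+1\ot\partial$. So $B_\sigma=(B,\star,\partial)$ is an associative algebra with a derivation, and hence an $\hbar$-adic nonlocal vertex algebra. In $X_\tau\hot B_\sigma$, we have
\begin{equation}\label{eq:modes}
 (u\ot f)_n(v\ot g)=\sum_{k\ge0}\frac1{k!}\,u_{n+k}v\ot(\partial^kf\star g).
\end{equation}

\begin{lem}\label{lem:B}
Put $\eta_i=Dy_i$ and $P_i(z)=\sigma_{ii}(0)^{-1}e^{y_i(z)}\star e^{-y_i}$. In $B_\sigma$, we have
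\begin{align}
 &e^{\epsilon y_i(z_1)}\star e^{\epsilon'y_j(z_2)}=\sigma_{ij}(z_1-z_2)^{-\epsilon\epsilon'}e^{\epsilon y_i(z_1)+\epsilon'y_j(z_2)},\label{eq:ee}\\
 &[\eta_i(z_1),\eta_j(z_2)]_\star=\sigma_{ij}^{0,0}(z_1-z_2)-\sigma_{ji}^{0,0}(z_2-z_1),\label{eq:hh}\\
 &[\eta_i(z_1),e^{\pm y_j(z_2)}]_\star=\pm\big(\sigma_{ij}^{0,\bullet}(z_1-z_2)+\sigma_{ji}^{\bullet,0}(z_2-z_1)\big)e^{\pm y_j(z_2)},\label{eq:he}\\
 &P_i(0)=1,\qquad P_i(-2c)=E_{\sigma,i}(\eta_i).\label{eq:P}
\end{align}
\end{lem}

\begin{proof}
For $\alpha,\beta$ linear in the $y_i^{(n)}$, let $\langle\alpha,\beta\rangle$ be the scalar $\Pi(\alpha\ot\beta)$. Taylor's formula gives $\langle y_i(z_1),y_j(z_2)\rangle=-\lambda_{ij}(z_1-z_2)$. An exponential $e^\alpha$ is an eigenvector of every $\partial_{i,n}$, so
\begin{align*}
 \alpha\star\beta&=\alpha\beta+\langle\alpha,\beta\rangle,& e^\alpha\star e^\beta&=e^{\langle\alpha,\beta\rangle}e^{\alpha+\beta},\\
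 \alpha\star e^\beta&=(\alpha+\langle\alpha,\beta\rangle)e^\beta,& e^\beta\star\alpha&=(\alpha+\langle\beta,\alpha\rangle)e^\beta .
\end{align*}
Since $D$ is odd, these formulas and \eqref{eq:log} give \eqref{eq:ee}--\eqref{eq:he}. In particular, $P_i(z)=e^{\lambda_{ii}(z)-\lambda_{ii}(0)}e^{y_i(z)-y_i}$, and $P_i(0)=1$.

Now let $\alpha=-e^{-c\partial}F(\partial)\eta_i$. By \eqref{eq:FD}, $\alpha=y_i(-2c)-y_i$, so
\[
 \langle\alpha,\alpha\rangle=\lambda_{ii}(-2c)+\lambda_{ii}(2c)-2\lambda_{ii}(0).
\]
Both $\exp(t\alpha_{-1})1$ and $e^{t^2\langle\alpha,\alpha\rangle/2}e^{t\alpha}$ solve $df/dt=\alpha\star f$ with $f(0)=1$, so they are equal. Taking $t=1$ gives $E_{\sigma,i}(\eta_i)=e^{\lambda_{ii}(-2c)-\lambda_{ii}(0)}e^\alpha=P_i(-2c)$.
\end{proof}

The next lemma treats the relations \eqref{R6} and \eqref{R7} at once.

\begin{lem}\label{lem:pole}
Let $x=x_i^\pm\in X_\tau$, $n\in\Z$ and $\xi(z)=z^nx(z)$. If $(z-p)\xi(z)v$ is regular for some $v\in X_\tau$ and $p\in\C\hbar$, then $(z-p-2r_i\hbar)\xi(z)x_nv$ is regular.
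\end{lem}

\begin{proof}
The series
\[
 R(z_1,z_2)=(z_1-p)(z_2-p)(z_1-z_2-2r_i\hbar)\,\tau_{ii}(z_1-z_2)\,\xi(z_1)\xi(z_2)v
\]
is regular in $z_2$ by hypothesis, and antisymmetric by \eqref{R4}. So it is regular in both variables and $R(p,p)=0$. Hence $R(z,p)/(z-p)$ is regular. The value of $(z-p)\xi(z)v$ at $z=p$ is $\Res_z\xi(z)v=x_nv$, so
\[
 R(z,p)/(z-p)=\tau_{ii}(z-p)\,(z-p-2r_i\hbar)\,\xi(z)x_nv .
\]
Finally, $\tau_{ii}(z-p)$ is a unit of $\C[[z,\hbar]]$.
\end{proof}

\begin{prop}\label{prop:rho}
For $\tau,\sigma\in\T$, there is a homomorphism of $\hbar$-adic nonlocal vertex algebras $\rho_{\tau,\sigma}:X_{\tau*\sigma}\to X_\tau\hot B_\sigma$ that sends $h_i,x_i^+,x_i^-$ to
\[
 \wt h_i=h_i\ot1+\vac\ot\eta_i,\qquad \wt x_i^+=\sigma_{ii}(0)^{-1}x_i^+\ot e^{y_i},\qquad \wt x_i^-=x_i^-\ot e^{-y_i}.
\]
\end{prop}

\begin{proof}
We check the relations for $\tau*\sigma$. Commutators from the two tensor factors add, so \eqref{R1} and \eqref{R2} follow from \eqref{eq:hh} and \eqref{eq:he}.

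By \eqref{eq:ee}, up to one common constant, we have
\begin{align*}
 \wt x_i^\epsilon(z_1)\wt x_j^{\epsilon'}(z_2)&=\sigma_{ij}(z_1-z_2)^{-\epsilon\epsilon'}x_i^\epsilon(z_1)x_j^{\epsilon'}(z_2)\ot e^{\epsilon y_i(z_1)+\epsilon'y_j(z_2)},\\
 \wt x_j^{\epsilon'}(z_2)\wt x_i^\epsilon(z_1)&=\sigma_{ji}(z_2-z_1)^{-\epsilon\epsilon'}x_j^{\epsilon'}(z_2)x_i^\epsilon(z_1)\ot e^{\epsilon y_i(z_1)+\epsilon'y_j(z_2)},
\end{align*}
where the last factor acts by left $\star$-multiplication. So \eqref{R3} and \eqref{R4} for $\tau*\sigma$ are the same relations for $\tau$, multiplied by a power series in $z_1,z_2$.

Next, $\wt x_i^+(z)\wt x_i^-=x_i^+(z)x_i^-\ot P_i(z)$. By \eqref{R5} for $\tau$, the singular part of this series, times $2r_i\hbar$, is
\[
 \big(\vac\ot P_i(0)\big)z^{-1}-\big(E_{\tau,i}(h_i)\ot P_i(-2c)\big)(z+2c)^{-1}.
\]
The exponential of a sum of commuting operators factors, so $E_{\tau*\sigma,i}(\wt h_i)=E_{\tau,i}(h_i)\ot E_{\sigma,i}(\eta_i)$. Now \eqref{eq:P} gives \eqref{R5}.

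Finally, let $x,n,v,p$ be as in Lemma \ref{lem:pole}, and let $\wt x=\wt x_i^\pm$. For $f\in B$, there is $g(z)\in B[[z]]$ such that
\[
 \wt x_n(v\ot f)=\Res_z\big(\xi(z)v\ot g(z)\big)=x_nv\ot g(p).
\]
The second equality holds because $z-p$ divides $g(z)-g(p)$. By Lemma \ref{lem:pole}, this step can be repeated, so
\[
 (\wt x_n)^k(v\ot f)\in(x_n)^kv\ot B\qquad(k\in\N).
\]
Taking $(n,v,p)=(-1,\vac,0)$ gives \eqref{R7} when $X=L$. Taking $(n,v,p)=(0,x_j^\pm,b_{ij}\hbar)$ gives \eqref{R6}. In the latter case, the regularity of $(z-b_{ij}\hbar)x_i^\pm(z)x_j^\pm$ follows by applying \eqref{R4} to $\vac$: the right side is regular in $z_1$, and on the left side we may put $z_2=0$.
\end{proof}

\begin{prop}\label{prop:Phi}
The map $\Phi_{\tau,\sigma}=(1\ot\pi)\rho_{\tau,\sigma}:X_{\tau*\sigma}\to X_\tau$ is an isomorphism of $\C[[\hbar]]$-modules. For $d\in\Z$, we have
\[
 \rho_{\tau,\sigma}(\F^dX_{\tau*\sigma})\subset\F^d(X_\tau\hot B),\qquad \Phi_{\tau,\sigma}(\F^dX_{\tau*\sigma})=\F^dX_\tau .
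\]
\end{prop}

\begin{proof}
Let $\Delta:B\to B\hot B$ be the algebra homomorphism with $y_i^{(n)}\mapsto y_i^{(n)}\ot1+1\ot y_i^{(n)}$ and $e^{\pm y_i}\mapsto e^{\pm y_i}\ot e^{\pm y_i}$. It satisfies $(\partial_{i,n}\ot1)\Delta=\Delta\partial_{i,n}=(1\ot\partial_{i,n})\Delta$, and it commutes with $\partial$. Since $\Pi$ is linear in $\log\sigma$, it follows that $\Delta$ is a homomorphism $B_{\sigma*\sigma'}\to B_\sigma\hot B_{\sigma'}$. Hence
\[
 (\rho_{\tau,\sigma}\ot1)\rho_{\tau*\sigma,\sigma'}=(1\ot\Delta)\rho_{\tau,\sigma*\sigma'},
\]
because both sides are homomorphisms and they agree on generators. Applying $1\ot\pi\ot\pi$ gives $\Phi_{\tau,\sigma}\Phi_{\tau*\sigma,\sigma'}=\Phi_{\tau,\sigma*\sigma'}$. The product of $B_\ve$ is the commutative one, so $\Phi_{\tau,\ve}$ is a homomorphism fixing the generators, that is, the identity. Therefore $\Phi_{\tau*\sigma,\sigma^{-1}}$ is inverse to $\Phi_{\tau,\sigma}$.

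We have $e^{\pm y_i}\in\F^0B$ and $\eta_i\in\F^1B$, and $\partial$ raises degrees by one. By \eqref{eq:lower} and \eqref{eq:modes}, the operators $(\wt h_i)_n$ and $(\wt x_i^\pm)_n$ map $\F^d$ into $\F^{d-n}$. So $\rho_{\tau,\sigma}$ maps monomials of degree $d$ into $\F^d$. The map $1\ot\pi$ does not raise degrees, so neither $\Phi_{\tau,\sigma}$ nor its inverse does.
\end{proof}

\section{$\Z$-grading structure}\label{sec:grading}

In this section, we grade $X_\ve$ by rescaling. Let $X_\ve[d]$ be the closure of the $\C$-span of the monomials of degree exactly $d$. Let $(X_\ve\hot X_\ve)[d]$ be the closure of $\sum_kX_\ve[k]\ot X_\ve[d-k]$.

\begin{thm}\label{thm:grading}
The subspaces $X_\ve[d]$ form a dense $\Z$-graded quantum vertex subalgebra $X_\ve^\ell(\g)=\bigoplus_dX_\ve[d]$ of $X_{\hbar,\ve}^\ell(\g)$. Moreover,
\begin{equation}\label{eq:split}
 \F^dX_\ve=X_\ve[d]\oplus\F^{d-1}X_\ve,\qquad \bigcap_d\F^dX_\ve=0,
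\end{equation}
and the same formulas hold for $X_\ve\hot X_\ve$.
\end{thm}

\begin{proof}
Let $X'$ be the space $X_\ve$, with $\hbar$ acting as $\hbar/2$ and with $Y'(u,z)=Y(u,2z)$. It is an $\hbar$-adic nonlocal vertex algebra, with canonical derivation $2\partial$. We claim that the vectors $2h_i,2x_i^\pm\in X'$ satisfy the relations for $\ve$. The operator $\hbar\partial$ is unchanged and $F(\partial)$ is halved, so $E_{\ve,i}(2h_i)$ computed in $X'$ equals $E_{\ve,i}(h_i)$ computed in $X_\ve$. Each relation for $\ve$ is homogeneous when the generators have degree $1$, $E_{\ve,i}(h_i)$ has degree $0$, and $\hbar$ and the formal variables have degree $-1$. So each relation in $X'$ is a constant multiple of the same relation in $X_\ve$, with the formal variables doubled. This proves the claim.

The universal property now gives a continuous $\C$-linear map $\theta:X_\ve\to X_\ve$ that fixes $\vac$, doubles the generators, and satisfies
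\begin{equation}\label{eq:theta}
 \theta(\hbar v)=2^{-1}\hbar\,\theta(v),\qquad \theta(u_nv)=2^{-n-1}\theta(u)_n\theta(v).
\end{equation}
It multiplies a monomial of degree $d$ by $2^d$.

By Lemma \ref{lem:span}, we can choose monomials whose images form a basis of $X_\ve/\hbar X_\ve$. Let $M=\bigoplus_mM_m$ be their $\C$-span, graded by degree. Then $X_\ve=M[[\hbar]]$, and $\theta$ acts on $\hbar^kM_m$ by $2^{m-k}$. Hence
\[
 X_\ve[d]=\ker(\theta-2^d)=\prod_{k\ge0}\hbar^kM_{d+k},\qquad
 \F^dX_\ve=\prod_{k\ge0}\hbar^k\bigoplus_{m\le d+k}M_m .
\]
This shows that the sum of the $X_\ve[d]$ is direct and dense, and it proves \eqref{eq:split}. The same argument applies to $X_\ve\hot X_\ve=(M\ot_\C M)[[\hbar]]$. By \eqref{eq:theta}, $X_\ve[a]_nX_\ve[b]\subset X_\ve[a+b-n-1]$. By Lemma \ref{lem:S}, $S_{\ve,n}$ maps the tensor product of monomials of degrees $a$ and $b$ into $(X_\ve\hot X_\ve)[a+b-n-1]$.
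\end{proof}

\begin{rem}
Let $L_\hbar(0)$ be the continuous operator that acts on $\hbar^kM_m$ by $m-k$. Its eigenspaces are the $X_\ve[d]$, and Theorem \ref{thm:grading} says that
\[
 [L_\hbar(0),Y(u,z)]=Y(L_\hbar(0)u,z)+z\partial_zY(u,z),\quad
 [L_\hbar(0)\ot1+1\ot L_\hbar(0),S_\ve(z)]=z\partial_zS_\ve(z).
\]
So $L_\hbar(0)$ is the degree operator of \cite[Theorem 6.8]{K2}, and $X_\ve^\ell(\g)$ is the algebra so denoted there.
\end{rem}

\section{Filtration structure}\label{sec:filtration}

In this section, we prove the main theorem. Fix $\tau\in\T$, and write $\rho=\rho_{\ve,\tau}$ and $\Phi=\Phi_{\ve,\tau}:X_\tau\to X_\ve$. Since $\pi(\eta_i)=0$ and $\tau_{ii}(0)\in1+\hbar\C[[\hbar]]$, we have
\begin{equation}\label{eq:gen}
 \Phi(\vac)=\vac,\qquad \Phi(h_i)=h_i,\qquad \Phi(x_i^\pm)\in x_i^\pm+\F^0X_\ve .
\end{equation}

\begin{lem}\label{lem:leading}
For $u\in\F^aX_\tau$, $v\in\F^bX_\tau$ and $n\in\Z$, we have
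\begin{align}
 \Phi(u_nv)-\Phi(u)_n\Phi(v)&\in\F^{a+b-n-2}X_\ve,\label{eq:leadY}\\
 (\Phi\ot\Phi)S_{\tau,n}(u\ot v)-S_{\ve,n}\big(\Phi(u)\ot\Phi(v)\big)&\in\F^{a+b-n-2}(X_\ve\hot X_\ve).\label{eq:leadS}
\end{align}
\end{lem}

\begin{proof}
By Proposition \ref{prop:Phi}, $\rho(u)\in\F^a$ and $\rho(v)\in\F^b$. Consider $u'\ot f\in\F^{a'}X_\ve\ot\F^{a-a'}B$ and $v'\ot g\in\F^{b'}X_\ve\ot\F^{b-b'}B$. By Theorem \ref{thm:grading}, $u'_{n+k}v'\in\F^{a'+b'-n-k-1}X_\ve$. So by \eqref{eq:lower}, replacing $\star$ with the commutative product in \eqref{eq:modes} changes $(u'\ot f)_n(v'\ot g)$ by an element of $\F^{a+b-n-2}$. After this replacement, $1\ot\pi$ kills the terms with $k>0$, because $\pi\partial=0$. It sends the remaining term to $\pi(f)\pi(g)\,u'_nv'$. Since $\rho(u_nv)=\rho(u)_n\rho(v)$, linearity and continuity give \eqref{eq:leadY}.

Write $\equiv$ between two maps if their difference has degree $\le-1$. Induction on $m$, using \eqref{eq:gen} and \eqref{eq:leadY}, gives $\Phi\,Y_m^\tau\equiv Y_m^\ve$. By Lemma \ref{lem:S} and Theorem \ref{thm:grading},
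\begin{align*}
 (\Phi\ot\Phi)S_\tau(z)(Y_m^\tau\ot Y_k^\tau)&\equiv(Y_m^\ve\ot Y_k^\ve)\prod_{p,p'}s_\ve^{p,m+p'}(z+z_p-w_{p'})\\
 &=S_\ve(z)(Y_m^\ve\ot Y_k^\ve)\equiv S_\ve(z)(\Phi\ot\Phi)(Y_m^\tau\ot Y_k^\tau).
\end{align*}
Comparing coefficients gives \eqref{eq:leadS} for monomials $u$ and $v$. The general case follows by linearity and continuity.
\end{proof}

We now obtain \cite[Theorems 7.6 and 7.7]{K2}.

\begin{thm}\label{thm:main}
Let $X=V$ and $\ell\in\C$, or $X=L$ and $\ell\in\Z_+$. For every $\tau\in\T$, the union $\bigcup_d\F^dX_\tau$ is a dense filtered quantum vertex subalgebra of $X_{\hbar,\tau}^\ell(\g)$. There is an isomorphism of $\Z$-graded quantum vertex algebras
\[
 \gr\Big(\bigcup_d\F^dX_\tau\Big)\longrightarrow X_\ve^\ell(\g)
\]
such that $\hbar\vac+\F^{-2}\mapsto\hbar\vac$, $h_i+\F^0\mapsto h_i$ and $x_i^\pm+\F^0\mapsto x_i^\pm$ for $i\in I$.
\end{thm}

\begin{proof}
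The union is dense by Lemma \ref{lem:span}. By Proposition \ref{prop:Phi}, $\Phi$ and $\Phi\ot\Phi$ are isomorphisms of filtered modules. So Theorem \ref{thm:grading} gives $\bigcap_d\F^dX_\tau=0$. Together with Lemma \ref{lem:leading}, it also gives the two inclusions of Definition \ref{de:graded}.

By \eqref{eq:split}, taking the degree $d$ component of $\Phi(u)$ defines a linear isomorphism $\F^dX_\tau/\F^{d-1}X_\tau\to X_\ve[d]$. The same holds for the tensor squares. By Lemma \ref{lem:leading}, these isomorphisms intertwine all the $n$-th products and all the $S_n$. Their values on the vacuum and the generators are given by \eqref{eq:gen}.
\end{proof}

\begin{rem}
This filtration is the one considered in \cite{K2}. There, $X_\tau$ is realized on the module $X_\ve$ and is filtered by the spaces $\F^dX_\ve$. The generating fields of each structure are obtained from those of the other by means of the operators $\tau(\cdot,z)$ or $\tau^{-1}(\cdot,z)$ of \cite[Section 5]{K2}. On $a^1(z_1)\cdots a^m(z_m)\vac$, these operators only multiply by power series and delete factors $h_j(z_p)$. So a monomial for either structure is a convergent combination of monomials of no larger degree for the other.
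\end{rem}

\end{document}
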